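\documentclass{llncs}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\sgn}{sgn}
\let\doendproof\endproof
\renewcommand{\endproof}{\qed\doendproof}
\newcommand{\eps}{\varepsilon}
\newcommand{\myparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{Level Planarity on Surfaces:\\ Transitivity vs.\ Winding Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Br\"uckner, Rutter and Stumpf showed that level planarity and radial level planarity are described by constraint systems without transitivity. They asked whether this extends to the rolling cylinder and the torus. We answer this question completely, also for the M\"obius strip and the Klein bottle. On each of these surfaces, a graph is level planar if and only if the system without transitivity is satisfiable and an explicit condition on winding numbers holds. The condition cannot be omitted, but it is void for connected graphs on the torus. Our proof uses no Hanani-Tutte theorem, and it yields one on all six surfaces. It also repairs the greedy embedding algorithm of Randerath et al., which is known to fail, and gives faster tests for non-proper graphs.
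\end{abstract}

\section{Introduction}

In a level drawing of a directed graph, each vertex lies on a prescribed level and each edge advances monotonically through the levels. Parallel lines as levels lead to \emph{level planarity}, and circles on a standing cylinder lead to \emph{radial level planarity}. If the last level is followed by the first one again, these surfaces turn into the rolling cylinder and the torus. Closing them up with a reflection gives the M\"obius strip and the Klein bottle.

The first two problems have intricate linear-time algorithms~\cite{jl,bbf}. For the rolling cylinder and the torus, Angelini et al.~\cite{beyond} gave a test that takes quartic time in general, and quadratic time for \emph{proper} graphs, whose edges join consecutive levels.

A much simpler approach for the plane is due to Randerath et al.~\cite{rand}. Write $\chi(u,w)=1$ if $u$ is left of $w$ on their level, and $\chi(u,w)=-1$ otherwise. A planar drawing of a proper graph is then a transitive choice of $\chi$ with
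\[
 \chi(u,w)=\chi(v,x)\quad\text{for independent edges $(u,v),(w,x)$ between the same levels.}
\]
Randerath et al.\ claimed that transitivity does not affect satisfiability. The claim is true, but Fink et al.~\cite{fink} found a counterexample to the greedy embedding procedure on which its proof rests, and to two related algorithms. They noted that this left no simple and correct embedding algorithm.

The valid proof goes through even crossings. By the strong Hanani-Tutte theorems of Fulek et al.~\cite{fpss,fps}, a graph is (radial) level planar if it has a (radial) level drawing in which independent edges cross evenly. Br\"uckner, Rutter and Stumpf~\cite{brs} translated such drawings into solutions of the reduced system and back, and obtained a reduced system for the radial case. They left open a direct proof of correctness in the radial case, and asked about the rolling cylinder and the torus.

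It is known that winding causes trouble there. A cycle that winds three times around an annulus defeats parity arguments~\cite{rs,fkmp,gor}, and disjoint monotone cycles on the torus must wind equally often~\cite{ft}. The closest result to ours is that of Fulek and Kyn\v{c}l~\cite{fk}. For graphs drawn in discs joined by pipes, they prove that the only obstruction missed by parity is a multiply winding cycle in some iterated \emph{derivative} of the instance. They also point out that their theorem extends to cylindrical clusters on a torus.

\subsubsection*{Contribution.}

We give an exact criterion that is read off from the input graph itself. The \emph{period} of a connected component is the greatest common divisor of the numbers of times that its closed walks wind through the cyclic sequence of levels. The \emph{period condition} is the following.

\begin{center}
\begin{tabular}{l@{\quad}l}
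\hline
surface & condition on the components of nonzero period\\
\hline
plane, standing cylinder & none\\
rolling cylinder & all have period $1$\\
torus & all have the same period\\
M\"obius strip & all have period $2$, except at most one of period $1$\\
Klein bottle & all have period $2$, except at most two of period $1$\\
\hline
\end{tabular}
\end{center}

Our main result (Theorem~\ref{thm:main}) says that a graph is level planar if and only if it meets this condition and its reduced system is satisfiable. Satisfiability may be replaced by the existence of a Hanani-Tutte drawing, and then the edge order at vertices whose edges cross evenly can be kept. Such unified statements are known for ordinary planarity~\cite{fkp} and were studied for radial planarity by Beckenbauer~\cite{beck}. We claim no priority for them on the plane or the standing cylinder.

The proof works directly on solutions. It restores transitivity among the components that span an interval of levels, proceeding from long intervals to short ones. These components are related to the derivatives of Minc~\cite{minc} used in~\cite{fk}, but the argument is self-contained. In particular, it gives a direct proof of the kind sought in~\cite{brs}.

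There are two algorithmic consequences. First, the greedy procedure of Randerath et al.\ becomes correct if it treats classes of variables from the tallest to the shortest, and an embedding can be found in quadratic time using only graph searches and topological sorting (Theorem~\ref{thm:plane}). Second, non-proper graphs can be tested in $O(n^2)$ time on the rolling cylinder and in $O(n^{2.38})$ expected time on the torus (Theorem~\ref{thm:test}), compared to $O(n^4)$ in~\cite{beyond}. Statements marked $(\star)$ are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Level Surfaces}
Let $F$ be the interval $(-\pi/2,\pi/2)$ (the \emph{linear case}) or the circle $\mathbb R/\pi\mathbb Z$ (the \emph{radial case}). Then $F\times\mathbb R$ is the plane or the standing cylinder, and level $i$ is $F\times\{i\}$. The four \emph{wrapped} surfaces are the quotients by $\sigma(x,y)=(\lambda x,y+k)$, where $k\ge2$. The sign $\lambda=1$ gives the rolling cylinder and the torus, and $\lambda=-1$ gives the M\"obius strip and the Klein bottle.

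A \emph{level graph} $G$ is a finite directed graph without loops or parallel edges, with a level $\ell(v)$ for each vertex. On an unwrapped surface, $\ell(v)\in\mathbb Z$ and each edge $(u,v)$ has positive \emph{span} $\ell(v)-\ell(u)$. Here we put $\tilde G=G$. On a wrapped surface, $\ell(v)\in\mathbb Z_k$, adjacent vertices have distinct levels, and the span is taken in $\{1,\dots,k-1\}$. The \emph{unrolled graph} $\tilde G$ has a copy of $v$ on each level $i\equiv\ell(v) \pmod k$, and each edge $(u,v)$ has a copy of the same span starting at each copy of $u$. The shift $\sigma$ acts on $\tilde G$.

A \emph{drawing} of $G$ is a drawing of $\tilde G$ in $F\times\mathbb R$ with vertices on their levels and $y$-monotone edges, which commutes with $\sigma$ in the wrapped case. We assume general position, so no crossing lies on a level. The graph is \emph{level planar} on the surface if it has a drawing without crossings. In a \emph{Hanani-Tutte drawing}, any two independent edges of $\tilde G$ cross an even number of times. This is the same as counting crossings in $G$ unless two edges together cover a full turn; see Remark~\ref{rem:long}.

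The \emph{winding number} of a closed walk in $G$, which may use edges in either direction, is the signed sum of its spans divided by $k$. The winding numbers in a component form a group $d\mathbb Z$, and $d\ge0$ is its period.

A \emph{fan} is the set of all incoming edges, or of all outgoing edges, of a vertex. We allow some fans to be \emph{fixed}, that is, to have a prescribed left-to-right order at their vertex. In $\tilde G$, the shift preserves these orders if $\lambda=1$ and reverses them otherwise. A fan is \emph{even} in a drawing if its edges pairwise cross evenly in $\tilde G$.

\myparagraph{Tournaments}
A \emph{tournament} assigns signs $T(a,b)=-T(b,a)\in\{\pm1\}$ to the pairs of distinct elements of a finite set. We read $T(a,b)=1$ as an arc from $a$ to $b$. \emph{Switching} replaces $T(a,b)$ by $\eps_a\eps_bT(a,b)$ for some signs $\eps_a$. For a real-valued map $p$, let
\[
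 \chi_p(a,b)=\sgn\sin\bigl(p(b)-p(a)\bigr).
\]
Call $p$ \emph{generic} if it is injective modulo $\pi$. It then defines a cyclic order, and $\chi_p$ is a tournament. Such tournaments are called \emph{circular}. They include the transitive ones. They are closed under switching, which amounts to adding $\pi$ to some values of $p$. The product
\[
 \rho(ab|cd)=T(a,c)\,T(a,d)\,T(b,c)\,T(b,d)
\]
is invariant under switching. Four elements form a \emph{diamond} if $\rho=-1$ for every way of naming them $a,b,c,d$. The next lemma is well known; see, e.g.,~\cite{bc}.

\begin{lemma}[$\star$]\label{lem:tour}
Two generic maps $p,q$ define the same cyclic order if and only if $\chi_p$ and $\chi_q$ differ by switching. A tournament is circular if and only if it has no diamond.
\end{lemma}

\myparagraph{The Constraint System}
Throughout, $H$ is the proper graph obtained by subdividing the edges of $\tilde G$ at every level. A \emph{layer} is the set of edges of $H$ between two consecutive levels. We use a variable $\chi(u,w)\in\{\pm1\}$ for distinct vertices $u,w$ on the same level of $H$, and a variable $s(e)\in\{\pm1\}$ for each edge of $H$. The latter play the role of the twist variables of~\cite{fps} and make the reference edges of~\cite{brs} unnecessary.

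Let $e=(u,v)$ and $f=(w,x)$ be distinct edges of a layer. If $u\ne w$, put $\chi^-(e,f)=\chi(u,w)$. If $u=w$ and their common fan is fixed, let $\chi^-(e,f)$ be $1$ if $e$ precedes $f$, and $-1$ otherwise. If that fan is not fixed, put $\chi^-(e,f)=0$. Define $\chi^+(e,f)$ in the same way from $v$ and $x$. The system $\mathcal S(G)$ consists of
\begin{align}
 &\chi(u,w)=-\chi(w,u),\label{eq:anti}\\
 &\chi^-(e,f)\,\chi^+(e,f)\,s(e)\,s(f)\ne-1,\label{eq:plan}\\
 &s(e)=1 &&\text{in the linear case,}\label{eq:lin}\\
 &\chi(\sigma u,\sigma w)=\lambda\chi(u,w),\quad s(\sigma e)=s(e) &&\text{in the wrapped case.}\label{eq:per}
\end{align}
A constraint~\eqref{eq:plan} with a zero factor is \emph{void}. Every other constraint prescribes the value of a product of variables. So $\mathcal S(G)$ amounts to a finite linear system over $\mathbb F_2$. In the plane and without fixed fans, it is the reduced system of Randerath et al. We call an assignment a \emph{solution} if it satisfies~\eqref{eq:anti}--\eqref{eq:lin}, and \emph{periodic} if it satisfies~\eqref{eq:per}.

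Suppose that the common levels of two edges $e,f$ of $\tilde G$ are $h,\dots,j$, where $h<j$. Let $e_i,f_i$ be their segments between levels $i$ and $i+1$. Multiplying the constraints~\eqref{eq:plan} along this \emph{overlap} gives
\begin{equation}\label{eq:overlap}
 \chi^-(e_h,f_h)\,\chi^+(e_{j-1},f_{j-1})\prod_{i=h}^{j-1}s(e_i)s(f_i)\ne-1 .
\end{equation}

\begin{lemma}\label{lem:overlap}
Replacing~\eqref{eq:plan} by~\eqref{eq:overlap} does not change the satisfiability of $\mathcal S(G)$.
\end{lemma}
\begin{proof}
Clearly~\eqref{eq:plan} implies~\eqref{eq:overlap}. For the converse, note that each constraint~\eqref{eq:plan} belongs to exactly one overlap. The variables comparing $e$ and $f$ strictly between $h$ and $j$ occur in no other overlap. Reassign them one after another so that all constraints of the overlap hold, except possibly the one at one end. Choose an end whose constraint is void if there is one. Otherwise the remaining constraint follows from~\eqref{eq:overlap}. In the wrapped case, do this for one overlap in each $\sigma$-orbit and extend by~\eqref{eq:per}.
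\end{proof}

A drawing \emph{induces} an assignment as follows. Represent the position of each vertex $v$ of $H$ by a real number $\theta(v)$, with $\theta(\sigma v)=\lambda\theta(v)$ in the wrapped case. Take $\chi=\chi_\theta$ on each level. Following an edge $e=(u,v)$ continuously from $\theta(u)$ leads to $\theta(v)+t\pi$ for an integer $t$, and we put $s(e)=(-1)^t$. This satisfies~\eqref{eq:anti}, \eqref{eq:lin} and~\eqref{eq:per}.

Along an overlap, the sine of the difference of the two positions changes sign exactly at the crossings. Hence, if the drawing respects the fixed fans, \emph{the left side of~\eqref{eq:overlap} is either $0$ or $(-1)^c$, where $c$ is the number of crossings of $e$ and $f$}. It is nonzero precisely for independent edges and for edges of a common fixed fan. With Lemma~\ref{lem:overlap} we obtain the following.

\begin{lemma}\label{lem:ht}
Given a Hanani-Tutte drawing of $G$, fix each even fan in the order it has in the drawing. Then $\mathcal S(G)$ is satisfiable.
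\end{lemma}

The correspondence of~\cite{brs} carries over as well. The \emph{star form} $G^\star$ of a proper graph $G$ replaces each nonempty level, with vertices $v_1,\dots,v_r$, by a block of $2r$ levels. The vertex $v_t$ becomes a \emph{stretch edge} from level $t$ to level $r+t$ of the block. Its lower end receives the incoming edges of $v_t$, and its upper end the outgoing ones.

\begin{lemma}[$\star$]\label{lem:star}
Let $G$ be proper and without fixed fans. On each of the six surfaces, $\mathcal S(G)$ is satisfiable if and only if $G^\star$ has a Hanani-Tutte drawing.
\end{lemma}

\myparagraph{Slabs}
A \emph{slab} is an interval $I=[h,j]$ of levels. It has \emph{length} $j-h\ge0$ and \emph{boundary levels} $h$ and $j$. Let $H[I]$ be the subgraph induced by the levels in $I$. A \emph{pillar} of $I$ is a connected subgraph of $H[I]$ that meets both boundary levels. A component of $H[I]$ that is a pillar is called \emph{spanning}.

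\begin{lemma}\label{lem:pillar}
Consider a solution and a family of vertex-disjoint pillars of $I$. There are a tournament $T$ on the family and signs $\mu(a)$ such that
\[
 \chi(a,b)=\mu(a)\,\mu(b)\,T(A,B)
\]
whenever $a\in A$ and $b\in B\neq A$ lie on the same boundary level. In the linear case, $\mu\equiv1$.
\end{lemma}
\begin{proof}
This is trivial for $h=j$, so let $h<j$. Let $P$ and $Q$ be vertex-disjoint paths in $H[I]$ from vertices $a,b$ on level $h$ to vertices $a',b'$ on level $j$. Write $s(P)$ for the product of $s$ along $P$. We claim that
\begin{equation}\label{eq:climb}
 \chi(a',b')=s(P)\,s(Q)\,\chi(a,b).
\end{equation}
This is the classical mountain climbing argument~\cite{gpy}. Extend each path by a dummy vertex on level $h-1$ at its start and one on level $j+1$ at its end. Form a graph on the pairs $(x,y)\in P\times Q$ on a common level, where two pairs are adjacent if they are adjacent in both coordinates. If $x$ and $y$ are not dummies and have $\alpha$ and $\beta$ upper neighbors on their paths, then $(x,y)$ has the even degree $\alpha\beta+(2-\alpha)(2-\beta)$. The two dummy pairs have degree $1$, so a path joins them. Its interior leads from $(a,b)$ to $(a',b')$ and traverses each edge of $P$ and of $Q$ an odd number of times. Multiplying~\eqref{eq:plan} along it gives~\eqref{eq:climb}.

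Now choose a base vertex on level $h$ in each pillar, and let $T$ be the restriction of $\chi$ to the base vertices. For $a'$ on level $j$, put $\mu(a')=s(P)$ for some path $P$ in its pillar from the base vertex to $a'$. For $a$ on level $h$, put $\mu(a)=s(P)\mu(a')$ for some path $P$ in its pillar from $a$ to a vertex $a'$ on level $j$. Then~\eqref{eq:climb} gives the statement, first on level $j$ and then on level $h$.
\end{proof}

Let $T_I$ be this tournament for the family of all spanning components of $H[I]$. It is the restriction of $\chi$ to arbitrary representatives of these components on either one of the boundary levels. This holds exactly in the linear case, and up to switching in the radial case. A solution is \emph{good on $I$} if $T_I$ is transitive in the linear case, or circular in the radial case. A slab $J\not\subseteq I$ has a boundary level outside $I$, which gives the following.

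\begin{lemma}\label{lem:local}
If two solutions have the same $\chi$ on all levels outside $I$, then they are good on the same slabs $J\not\subseteq I$.
\end{lemma}

An \emph{up-edge} of a component $A$ of $H[I]$ is an edge from $A$ to level $j+1$. Its head is an \emph{upper neighbor} of $A$. Distinct components $A,B$ are \emph{up-linked} if they have up-edges $e,f$ with $\chi^+(e,f)\ne0$. This does not depend on the solution. Put $\mu(e)=\mu(a)s(e)$ for an up-edge $e$ with tail $a$ in a spanning component. For up-edges $e,f$ of distinct spanning components $A,B$, constraint~\eqref{eq:plan} reads
\begin{equation}\label{eq:link}
 T_I(A,B)=\mu(e)\,\mu(f)\,\chi^+(e,f)\qquad\text{if }\chi^+(e,f)\ne0 .
\end{equation}
Let $\mathcal U$ be the set of spanning components that have up-edges. Two members of $\mathcal U$ fail to be up-linked exactly if all their up-edges lie in a single fan of incoming edges that is not fixed. We then call them \emph{twins}. This partitions $\mathcal U$ into classes of twins. Down-edges, down-linked pairs and the set $\mathcal D$ are defined symmetrically. A pair is \emph{linked} if it is up-linked or down-linked.

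\section{Level Planarity}\label{sec:linear}

This section treats the linear case. Its two lemmas concern solutions that need not be periodic, and they apply to wrapped surfaces too. We fix a slab $I=[h,j]$ and write $T=T_I$.

\begin{lemma}\label{lem:weak}
If a solution is good on $[h,j+1]$, then there is a map $p\colon\mathcal U\to\mathbb R$ such that $\sgn(p(B)-p(A))$ is $0$ for twins and equals $T(A,B)$ for up-linked pairs.
\end{lemma}
\begin{proof}
Let $A,A'$ be twins with upper neighbor $z$. Each $B\in\mathcal U$ outside their class has an upper neighbor other than $z$, so $T(A,B)=T(A',B)$ by~\eqref{eq:link}. It therefore suffices to show that no three pairwise up-linked $A,B,C\in\mathcal U$ form a directed triangle. Suppose they do. Then $T(A,C)\ne T(B,C)$ for every way of naming them.

\noindent\textbf{Case 1.} Two of them, say $A$ and $B$, share an upper neighbor $z$. An upper neighbor of $C$ other than $z$ would give $T(A,C)=T(B,C)$ by~\eqref{eq:link}. So $z$ is the only upper neighbor of $C$, and by the same argument the only one of $A$ and of $B$. As the components are up-linked, the fan entering $z$ is fixed. By~\eqref{eq:link}, its order makes $T$ transitive on $A,B,C$, a contradiction.

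\noindent\textbf{Case 2.} No two of them share an upper neighbor. Adding their up-edges gives disjoint pillars $A^+,B^+,C^+$ of $[h,j+1]$. Representatives of $A,B,C$ on level $h$ form a directed triangle, and the solution is good on $[h,j+1]$. So two of the pillars lie in the same component of $H[h,j+1]$. Take a shortest path $P$ in this graph that joins two of the three pillars, say $A^+$ and $B^+$. It avoids $C^+$. Lemma~\ref{lem:pillar}, applied on level $h$ to $A^+\cup P\cup B^+$ and $C^+$, gives $T(A,C)=T(B,C)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:repair}
A solution that is good on $[h-1,j]$ and on $[h,j+1]$ can be turned into a solution that is good on $I$ without changing $\chi$ outside $I$.
\end{lemma}
\begin{proof}
Take $p\colon\mathcal U\to\mathbb R$ from Lemma~\ref{lem:weak}, and symmetrically $q\colon\mathcal D\to\mathbb R$. We claim that the arcs of $T$ between linked pairs form an acyclic graph. Otherwise consider a shortest directed cycle. Two consecutive up-linked arcs could be replaced by a single one, since $p$ increases along both. The same holds for down-linked arcs. So the two kinds alternate, and all vertices of the cycle lie in $\mathcal U\cap\mathcal D$. But $p$ does not decrease along any arc of $T$ inside $\mathcal U$, and it increases along up-linked arcs. This is impossible on a cycle.

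Let $T'$ be a linear order of the spanning components that extends this acyclic graph. For each pair on which $T'$ and $T$ differ, negate all variables $\chi$ that compare a vertex of one component with a vertex of the other. A constraint~\eqref{eq:plan} inside the slab has both or neither of its $\chi$-factors negated. Every other affected constraint is void, because the pair is not linked. So we obtain a solution with $T_I=T'$.
\end{proof}

\myparagraph{The Greedy Algorithm}
Let $G$ be a proper graph in the plane without fixed fans. Once we substitute $s\equiv1$, each non-void constraint ties two variables together. Call the resulting connected sets of variables \emph{classes}. If $\mathcal S(G)$ is satisfiable, each class has exactly two consistent assignments, its \emph{orientations}, and these can be chosen independently. The levels of the variables in a class form an interval, whose length is the \emph{height} of the class.

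The greedy algorithm goes through the classes \emph{in order of non-increasing height}. It gives each class any orientation that, together with the earlier ones, creates no directed cycle on a level.

\begin{theorem}\label{thm:plane}
In the plane, $G$ has a level planar drawing respecting the fixed fans if and only if $\mathcal S(G)$ is satisfiable. If $G$ is proper and level planar and has no fixed fans, then every run of the greedy algorithm ends with a level planar drawing. Such a drawing can be computed in $O(n^2)$ time, where $n=|V(G)|$.
\end{theorem}
\begin{proof}
A planar drawing induces a solution. Conversely, any solution is good on all slabs that extend beyond the levels of $G$, as they have no spanning components. Apply Lemma~\ref{lem:repair} to the other slabs in order of non-increasing length. By Lemma~\ref{lem:local}, no step spoils an earlier one. In the end the solution is good on every slab $[i,i]$, that is, $\chi$ is transitive on each level. Place the vertices in these orders and draw the edges of $H$ straight. By~\eqref{eq:plan}, the drawing is planar and respects the fixed fans.

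Now let $G$ be proper and without fixed fans. Let $A,B$ be spanning components of a slab $I$ of length $L$. By the proof of~\eqref{eq:climb}, the variables comparing $A$ with $B$ on the boundary levels all lie in one class $K(A,B)$. If $A,B$ are linked, its height exceeds $L$. Otherwise it only compares vertices of $A$ with vertices of $B$, and its height is exactly $L$. In the proof of Lemma~\ref{lem:repair} it therefore suffices to reverse the classes $K(A,B)$ of the pairs on which $T$ and $T'$ differ.

We show that the choices of the greedy algorithm always extend to a transitive solution, which then supplies an admissible orientation for the next class. This holds before the first choice. Suppose the class oriented last has height $L$, and complete the choices to any solution. For slabs longer than $L$, the algorithm has oriented all classes $K(A,B)$ without creating a cycle, so the solution is good on them. For a slab of length $L$, the pairs whose class has been oriented form an acyclic graph. The other pairs are not linked, and we reorient their classes according to a linear extension. This affects no other slab of length at least $L$. Finally, repairing the shorter slabs reverses only classes of height less than $L$.

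For the time bound we perform the repairs directly. Delete empty levels, and let $n_i$ be the size of level $i$. There are $O(n)$ edges, so a graph search finds the classes, their heights and a solution in $O(n^2)$ time. Storing one sign per class lets us reverse a class in constant time. For fixed $h$, sweep $j$ upwards and maintain the partition of level $j$ by the components of $H[h,j]$, marking those that reach level $h$. Each step is a graph search in one layer. This finds representatives of the spanning components of all slabs $[h,j]$ in $O(n)$ time for each $h$. A slab with $c$ spanning components is repaired by topological sorting in $O(c^2)$ time, as the heights tell which pairs are linked. Since $c^2\le n_hn_j$ and $\sum_{h\le j}n_hn_j\le n^2$, the total time is $O(n^2)$.
\end{proof}

\section{Radial Level Planarity}\label{sec:radial}

In the radial case, diamonds take the place of directed triangles, and a repair may also change $s$. Again the lemmas apply to wrapped surfaces too, and we write $T=T_I$ for $I=[h,j]$.

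\begin{lemma}\label{lem:weakrad}
If a solution is good on $[h,j+1]$, then there is a map $p\colon\mathcal U\to\mathbb R$ such that $\chi_p(A,B)$ is $0$ for twins and equals $T(A,B)$ for up-linked pairs.
\end{lemma}
\begin{proof}
Let $A,A'$ be twins with up-edges $e,e'$. By~\eqref{eq:link}, we have $T(A',B)=\mu(e)\mu(e')T(A,B)$ for all $B\in\mathcal U$ outside their class. So it suffices to define $p$ on one member $A$ of each class, and to put $p(A')=p(A)$ or $p(A')=p(A)+\pi$ according to this sign. By Lemma~\ref{lem:tour}, it remains to exclude a diamond of pairwise up-linked $A,B,C,D\in\mathcal U$.

\noindent\textbf{Case 1.} Two of them share an upper neighbor $z$. If $A$ and $B$ are adjacent to $z$, and both $C$ and $D$ have an upper neighbor other than $z$, then~\eqref{eq:link} gives $\rho(AB|CD)=1$. Thus, whenever two of the four are adjacent to $z$, one of the other two has $z$ as its only upper neighbor. It follows that at least three have $z$ as their only upper neighbor: otherwise, apply this observation to two components adjacent to $z$ that include all such ones. As the three are up-linked, the fan entering $z$ is fixed.

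Choose an up-edge $e$ of each of the four components and switch $T$ by the signs $\mu(e)$. By~\eqref{eq:link}, the result is $\chi^+$ on these edges. Those entering $z$ are linearly ordered by the fan. At most one does not enter $z$, and it compares in the same way with the other three. So the switched tournament is transitive and not a diamond.

\noindent\textbf{Case 2.} No two share an upper neighbor. As in Lemma~\ref{lem:weak}, we get disjoint pillars $A^+,B^+,C^+,D^+$ of $[h,j+1]$. They do not lie in four distinct components, because the solution is good on this slab. A shortest path $P$ joining two of them, say $A^+$ and $B^+$, avoids the other two. Lemma~\ref{lem:pillar}, applied on level $h$ to $A^+\cup P\cup B^+$, $C^+$ and $D^+$, gives $\rho(AB|CD)=1$.
\end{proof}

The next lemma replaces the acyclicity argument of the linear case.

\begin{lemma}\label{lem:perturb}
Let $p\colon X\to\mathbb R$ and $q\colon Y\to\mathbb R$ be maps on finite sets with $\chi_p(a,b)\chi_q(a,b)\ge0$ for all $a,b\in W=X\cap Y$. Then there are generic maps $p',q'$, arbitrarily close to $p,q$, that define the same cyclic order on $W$.
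\end{lemma}
\begin{proof}
It suffices to define the maps on $W$. If one map is constant modulo $\pi$ on $W$, make the other one generic and perturb the constant one to have the same cyclic order. So assume that neither is constant.

Let $K\subsetneq W$ be a maximal set on which $p$ is constant modulo $\pi$. Adding the same multiple of $\pi$ to $p(a)$ and $q(a)$ affects neither the hypothesis nor the conclusion, so assume that $p$ is constant on $K$. Pick $d\in W\setminus K$. Then $\chi_p(d,a)$ is the same nonzero sign for all $a\in K$. Hence, modulo $2\pi$, the values of $q$ on $K$ lie in a closed interval of length $\pi$. Perturb $p$ on $K$ so that it increases strictly with the position in this interval, breaking ties arbitrarily. This keeps $\chi_p\chi_q\ge0$.

Doing so for every $K$ makes $p$ generic on $W$. Now repeat the argument with the roles of the maps exchanged. Both become generic, and $\chi_{p'}\chi_{q'}\ge0$ means $\chi_{p'}=\chi_{q'}$ on $W$. Apply Lemma~\ref{lem:tour}.
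\end{proof}

\begin{lemma}\label{lem:repairrad}
A solution that is good on $[h-1,j]$ and on $[h,j+1]$ can be turned into a solution that is good on $I$ by changing finitely many variables, and without changing $\chi$ outside $I$.
\end{lemma}
\begin{proof}
Take $p\colon\mathcal U\to\mathbb R$ from Lemma~\ref{lem:weakrad}, and symmetrically $q\colon\mathcal D\to\mathbb R$. Both $\chi_p$ and $\chi_q$ agree with $T$ where they are nonzero, so Lemma~\ref{lem:perturb} applies. Choose $p',q'$ so close to $p,q$ that all nonzero signs are kept. Their cyclic orders agree on $\mathcal U\cap\mathcal D$, so they extend to a cyclic order of all spanning components. Let $T'$ be a circular tournament with this cyclic order. By Lemma~\ref{lem:tour}, there are signs $\eps_A$ for $A\in\mathcal U$ and $\delta_A$ for $A\in\mathcal D$ such that $\eta(A,B)=T'(A,B)T(A,B)$ satisfies
\begin{equation}\label{eq:eta}
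 \eta(A,B)=\begin{cases}\eps_A\eps_B&\text{if $A,B$ are up-linked,}\\ \delta_A\delta_B&\text{if $A,B$ are down-linked.}\end{cases}
\end{equation}
Extend $\eps$ and $\delta$ by $1$ to all components of $H[I]$. A component that is not spanning cannot have both an up-edge and a down-edge. We can therefore extend $\eta$ symmetrically to all pairs of components so that~\eqref{eq:eta} still holds. Put $\eta(A,A)=1$.

For $a\in A$ and $b\in B$, multiply $\chi(a,b)$ by $\eta(A,B)$. Multiply $s$ by $\eps_A$ on the up-edges of $A$ and by $\delta_A$ on its down-edges. The left side of~\eqref{eq:plan} does not change for two edges inside the slab. For up-edges of $A$ and $B$ it is multiplied by $\eta(A,B)\eps_A\eps_B$. This factor is $1$ if $A=B$ or if $A,B$ are up-linked, and otherwise the constraint is void. Down-edges are symmetric. So we obtain a solution, and its tournament $T_I$ is $T'$ up to switching.
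\end{proof}

\begin{lemma}\label{lem:draw}
If $\mathcal S(G)$ has a satisfying assignment that is circular on every level, then $G$ has a planar drawing respecting the fixed fans.
\end{lemma}
\begin{proof}
Place the vertices at positions $\theta$ with $\chi=\chi_\theta$ on each level. Consider one layer. For an edge $e=(u,v)$ of it, put $p(e)=\theta(u)$. Put $q(e)=\theta(v)$ if $s(e)=1$, and $q(e)=\theta(v)+\pi$ otherwise. Within each fixed fan, add small offsets that increase in the prescribed order. Then $\chi_p=\chi^-$ and $\chi_q(e,f)=s(e)s(f)\chi^+(e,f)$, so Lemma~\ref{lem:perturb} applies by~\eqref{eq:plan}.

Take a circle just above the lower level and one just below the upper level. Mark each edge $e$ at $p'(e)$ on the first circle and at $q'(e)$ on the second. The marks have the same cyclic order on both circles, so they can be joined by disjoint monotone curves. Short segments connect the marks to the end vertices, without crossings and in the prescribed orders. In the wrapped case, choose $\theta(\sigma v)=\lambda\theta(v)$, draw $k$ consecutive layers, and repeat them by $\sigma$.
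\end{proof}

\begin{theorem}\label{thm:radial}
On the standing cylinder, $G$ has a level planar drawing respecting the fixed fans if and only if $\mathcal S(G)$ is satisfiable.
\end{theorem}
\begin{proof}
Argue as in the first paragraph of the proof of Theorem~\ref{thm:plane}, using Lemma~\ref{lem:repairrad} for the repairs and Lemma~\ref{lem:draw} for the drawing.
\end{proof}

\section{Cyclic and Torus Level Planarity}\label{sec:wrapped}

We now turn to the four wrapped surfaces. The graph $H$ is infinite, so the induction needs a new starting point, and the repairs must keep the solution periodic. Subdividing does not change periods, so in the proofs leading to Theorem~\ref{thm:main} we assume that $G$ is proper, with $N$ vertices. Let $\mathcal C$ be the set of infinite components of $H$. Call a slab \emph{long} if its length is at least $8N$.

\begin{lemma}\label{lem:long}
The set $\mathcal C$ is finite. The cycles of the permutation $\sigma$ on $\mathcal C$ correspond to the components of $G$ of nonzero period, and their lengths are these periods. Each member of $\mathcal C$ contains exactly one spanning component of each long slab, and a long slab has no other spanning components.
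\end{lemma}
\begin{proof}
Let $r$ be a vertex in a component of $G$ of period $d$. Two copies $r'$ and $\sigma^tr'$ of $r$ are connected in $H$ if and only if $t\in d\mathbb Z$. For $d=0$, the corresponding components of $H$ thus have at most $N$ vertices and span no long slab. For $d>0$ there are $d$ of them, permuted cyclically by $\sigma$. Each is unbounded in both directions and so contains a spanning component of every slab.

For uniqueness, it suffices to show that two vertices on a level $i$ that are connected in $H$ are connected in $H[i-4N,i+4N]$. Fix a spanning tree of the component of $G$, rooted at $r$. Tree paths lead from our two vertices to copies $r_1,r_2$ of $r$ and stay within $N$ levels of $i$. Each non-tree edge defines a closed walk at $r$ with fewer than $2N$ edges, whose copies in $H$ end at most $N$ levels from where they start. The winding numbers of these walks generate $d\mathbb Z$. So some multiset of the walks and their reverses leads from $r_1$ to $r_2$, in any order. Use an ascending walk whenever the current copy of $r$ is below $r_2$, and a descending one whenever it is above, until $r_2$ is reached. Each walk then starts within $2N$ levels of $i$ and stays within $4N$ levels of $i$.
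\end{proof}

\begin{lemma}\label{lem:start}
Let $\mathcal S(G)$ be satisfiable. There is a periodic solution that is good on all long slabs if and only if the period condition holds.
\end{lemma}
\begin{proof}
In this proof, $\sim$ denotes equality of tournaments in the linear case and equality up to switching in the radial case. Take a periodic solution. By Lemma~\ref{lem:long}, the tournament $T_I$ of a long slab is a tournament on $\mathcal C$. Extending a long slab by one level keeps one boundary level, on which we may keep the representatives. So there is a single tournament $T$ with $T_I\sim T$ for all long $I$. By~\eqref{eq:per},
\begin{equation}\label{eq:inv}
 T(\sigma\,\cdot\,,\sigma\,\cdot\,)\sim\lambda T .
\end{equation}

A transitive (circular) tournament with property~\eqref{eq:inv} exists if and only if some linear (cyclic) order of $\mathcal C$ is preserved by $\sigma$ for $\lambda=1$, or reversed by $\sigma$ for $\lambda=-1$. Only the identity preserves a linear order. The permutations that reverse some linear order are the involutions with at most one fixed point. Those that preserve some cyclic order are the ones whose cycles all have the same length. Those that reverse some cyclic order are the involutions with at most two fixed points. (The identity counts as an involution.) By Lemma~\ref{lem:long}, these are the four period conditions. This proves necessity.

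For sufficiency, let $T'$ be a transitive (circular) tournament with property~\eqref{eq:inv}. Put $\eta(A,B)=T(A,B)T'(A,B)$ and $\eta(A,A)=1$. Since both tournaments satisfy~\eqref{eq:inv}, there are signs $\eps_A$, all equal to $1$ in the linear case, with
\begin{equation}\label{eq:seam}
 \eta(A,B)\,\eta(\sigma^{-1}A,\sigma^{-1}B)=\eps_A\eps_B\qquad\text{for all }A,B\in\mathcal C .
\end{equation}
We may assume $\mathcal C\ne\emptyset$. The shift acts freely on the finite components of $H$, so we can assign them to members of $\mathcal C$ in a way that commutes with $\sigma$. For a vertex or edge $x$, let $[x]\in\mathcal C$ be its component, or the member to which its component is assigned.

On levels $0,\dots,k-1$, multiply $\chi(a,b)$ by $\eta([a],[b])$. In the layer between levels $k-1$ and $k$, multiply $s(e)$ by $\eps_{[e]}$. Repeat these multipliers with period $k$. The constraints~\eqref{eq:plan} are preserved: by~\eqref{eq:seam} in that layer and its shifts, and trivially in the others. By~\eqref{eq:seam} again, the multipliers on any level differ from $\eta$ only by switching, and not at all in the linear case. So the new periodic solution has $T_I\sim T'$ for every long slab $I$.
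\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a level graph on the plane, the standing cylinder, the rolling cylinder, the torus, the M\"obius strip or the Klein bottle. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is level planar.
\item[(ii)] $\mathcal S(G)$ is satisfiable and the period condition holds.
\item[(iii)] $G$ has a Hanani-Tutte drawing and the period condition holds.
\end{enumerate}
The equivalence of (i) and (ii) also holds with fixed fans. In (iii), the planar drawing can be chosen to keep the order of every even fan. A planar drawing can be computed in polynomial time if one exists.
\end{theorem}
\begin{proof}
We prove that (i) and (ii) are equivalent in the presence of fixed fans. The statements on (iii) then follow from Lemma~\ref{lem:ht}. By Theorems~\ref{thm:plane} and~\ref{thm:radial}, we may assume that the surface is wrapped. A planar drawing induces a periodic solution that is good on all slabs, so (i) implies (ii) by Lemma~\ref{lem:start}.

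Assume (ii), and start with the solution from Lemma~\ref{lem:start}. Suppose that the current periodic solution $\varphi=(\chi,s)$ is good on all slabs longer than $L$, and let $I$ have length $L$. Lemma~\ref{lem:repair} or~\ref{lem:repairrad} gives a solution $g\varphi$ that is good on $I$. Here $g$ is a vector of signs with finitely many entries $-1$, and it changes $\chi$ only on the levels of $I$. As $g$ is the quotient of two solutions, its product over the variables of any non-void constraint~\eqref{eq:anti}--\eqref{eq:lin} is $1$. The same holds for its shift $g_t$ by $\sigma^t$. So multiplication by any $g_t$ maps solutions to solutions. Each variable is affected by finitely many $g_t$, and hence
\[
 \varphi'=\Bigl(\prod_{t\in\mathbb Z}g_t\Bigr)\varphi
\]
is a well-defined periodic solution.

Let $J$ be a slab of length at least $L$. Only finitely many $g_t$ affect its levels. Apply them one at a time. By Lemma~\ref{lem:local}, the factor $g_t$ does not affect goodness on $J$ unless $J=I+tk$. In that case apply $g_t$ first. The solution $g_t\varphi$ is good on $J$, because its tournament there is a copy of that of $g\varphi$ on $I$, possibly reversed. Thus $\varphi'$ is good on all shifts of $I$, and on every slab of length at least $L$ on which $\varphi$ was good.

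Up to shifts there are $k$ slabs of each length. After at most $8Nk$ steps we therefore reach a periodic solution that is good on every single level. Straight edges in the linear case, and Lemma~\ref{lem:draw} in the radial case, give the drawing. If empty levels are deleted before subdividing, then $N$ and $k$ are polynomial in the size of the input, and each step takes polynomial time.
\end{proof}

\begin{corollary}
A connected level graph $G$ is level planar on the torus if and only if $\mathcal S(G)$ is satisfiable, and if and only if $G$ has a Hanani-Tutte drawing.
\end{corollary}

\myparagraph{Sharpness}
The first example below is the winding example of~\cite{rs,fkmp}.

\begin{proposition}
On each wrapped surface, the period condition can be omitted neither from (ii) nor from (iii).
\end{proposition}
\begin{proof}
Let $G$ be a disjoint union of proper directed cycles, so that $H$ consists of disjoint monotone paths. Any tournament on these paths with $T(\sigma A,\sigma B)=\lambda T(A,B)$ gives a periodic solution with $s\equiv1$. On the rolling cylinder, take one cycle of winding number $3$ and let $T$ be a directed triangle. On the torus, add a cycle of winding number $1$, whose path has arcs to the other three. For $\lambda=-1$, take one cycle of winding number $6$, with paths $A_i=\sigma^iA_0$, and put $T(A_i,A_{i+d})=(-1)^i$ for $i\in\mathbb Z_6$ and $d=1,2,3$. In each case $\mathcal S(G)$ is satisfiable, so $G^\star$ has a Hanani-Tutte drawing by Lemma~\ref{lem:star}. Both $G$ and $G^\star$ violate the period condition, so neither is level planar.
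\end{proof}

\begin{remark}\label{rem:long}
For very long edges it is necessary to count crossings in $\tilde G$. Let $k=3$. Take a directed triangle with edges of span $2$ and a disjoint one with edges of span $1$. Their periods are $2$ and $1$, so their union is level planar neither on the rolling cylinder nor on the torus. Yet they can be drawn side by side, and joined by an edge, so that the only crossing is between two edges of the first triangle. The resulting graph is connected and has period $1$, and the two crossing edges are adjacent in $G$.
\end{remark}

\myparagraph{Testing}
By Lemma~\ref{lem:overlap}, there is no need to subdivide long edges in order to test condition (ii). Let $2<\omega<2.38$ be such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time.

\begin{theorem}[$\star$]\label{thm:test}
Level planarity of an $n$-vertex level graph, proper or not, can be tested in $O(n^2)$ time on the rolling cylinder and the M\"obius strip. On the torus and the Klein bottle it can be tested in $O(n^3)$ time deterministically, and in $O(n^\omega\log n)$ expected time by a Las Vegas algorithm.
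\end{theorem}

\section{Conclusion}

On all six surfaces, transitivity can be restored one slab at a time. The only thing that the reduced system fails to see is how the shift permutes the infinite components of the unrolled graph, and the periods describe this permutation exactly. For proper graphs on the torus, the quadratic test of~\cite{beyond} remains faster than ours. Can the radial system be solved in quadratic time, also for non-proper graphs? And is there a similar criterion on surfaces whose levels split and merge at saddles?

\appendix

\section{Omitted Proofs from Section~\ref{sec:prelim}}

\begin{proof}[of Lemma~\ref{lem:tour}]
Fix an element $d$. Each switching class contains exactly one tournament in which $d$ has only outgoing arcs. For $\chi_p$, it is obtained by moving all values into $[p(d),p(d)+\pi)$ by multiples of $\pi$. It is the linear order that results from cutting the cyclic order at $d$. This proves the first statement.

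It also shows that a circular tournament can be switched to a linear order. Four elements $w<x<y<z$ of a linear order have $\rho(wx|yz)=1$, so there is no diamond. Conversely, switch a tournament without diamonds so that $d$ has only outgoing arcs. A directed triangle would form a diamond together with $d$. So the switched tournament is transitive, and the original one is circular.
\end{proof}

\begin{proof}[of Lemma~\ref{lem:star}]
If $G^\star$ has a Hanani-Tutte drawing, then $\mathcal S(G^\star)$ is satisfiable by Lemma~\ref{lem:ht}. Represent each vertex of $\tilde G$ by the vertex of its subdivided stretch edge on level $r$ of its block. Represent each edge by the monotone path between the representatives of its ends. Restrict $\chi$ to the representatives, and let $s(e)$ be the product along the path of $e$. Independent edges have disjoint paths, so~\eqref{eq:climb} shows that $\mathcal S(G)$ is satisfied.

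Conversely, let $(\chi,s)$ satisfy $\mathcal S(G)$. We work in the unrolled and subdivided star form. Each vertex $y$ in the block of level $i$ has an \emph{owner} $O(y)$: the vertex on level $i$ of $\tilde G$ on whose stretch edge, or on one of whose incident edges, $y$ lies. Each level contains at most one vertex $y$ that is not a subdivision vertex, and all other vertices $z$ on its level have $O(z)\ne O(y)$. Place $y$ at $0$, and place each $z$ at its own point of $(-\pi/2,\pi/2)$ with sign $\chi(O(y),O(z))$. Draw all segments straight, except that the segment of an edge $e$ between two blocks makes one additional turn if $s(e)=-1$. In the wrapped case, do this for $k$ consecutive blocks and repeat by $\sigma$, which is consistent by~\eqref{eq:per}.

Consider the overlap of two independent edges of the star form, and evaluate the left side of~\eqref{eq:overlap} for the induced assignment. At each end of the overlap, one of the two vertices is not a subdivision vertex. If the overlap lies in one block, the owners at both ends are the same, and the value is $1$. Otherwise it passes from one block to the next, and the value is the left side of~\eqref{eq:plan} for two independent edges of $\tilde G$, which is $1$ as well. So the two edges cross evenly.
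\end{proof}

\section{Solving the Constraint System}

\begin{proof}[of Theorem~\ref{thm:test}]
Delete empty levels. Reject if $G$ has $m>6n$ edges. This is correct because a simple graph on one of our surfaces has at most $3n$ edges, and at most two edges of $G$ join any two vertices. The periods are computed from the fundamental cycles of a spanning forest within $O(n^2)$ time. By Theorem~\ref{thm:main}, it remains to decide $\mathcal S(G)$.

In the radial case we may negate all variables $\chi$ that involve a vertex $v$, together with $s(e)$ for all edges $e$ at $v$, and do the same at all shifts of $v$. This preserves the system. Doing so at subdivision vertices, we may assume that $s=1$ on all segments of an edge but the first. Now use Lemma~\ref{lem:overlap}, and identify variables by~\eqref{eq:anti} and~\eqref{eq:per}. Up to shifts, two edges of $G$ have at most two overlaps. So there remain $O(n^2)$ equations over $\mathbb F_2$, each with at most two $\chi$-variables and at most two of the $m$ variables $s$. Each can be written down in constant time.

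View these equations as the edges of a multigraph whose nodes are the $\chi$-variables and one node for a constant. In the linear case, a graph search decides the system in $O(n^2)$ time. In the radial case, eliminate the $\chi$-variables along a spanning forest. Each non-forest edge then stands for an affine equation in $s\in\mathbb F_2^m$. We do not store these equations. In $O(n^2)$ time, one traversal of the forest can evaluate all of them at a given $s$. In the same time it can write down any $O(n)$ of them, since the sum of the equations on the current root path changes in $O(1)$ coefficients of $s$ per step.

Maintain an explicit set $B$ of these equations, initially empty. In each round, take a solution of $B$, and reject if there is none. Compute the set $X$ of violated equations, and accept if it is empty. The deterministic algorithm adds one member of $X$ to $B$, keeping $B$ in echelon form. The rank grows, so there are $O(n)$ rounds of $O(n^2)$ time each.

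The randomized algorithm uses sampling in the manner of Clarkson~\cite{clarkson}. It takes a uniformly random solution of $B$, adds $2m+1$ independent uniform samples from $X$, and reduces $B$ to a basis. A round takes $O(n^\omega)$ time, as Gaussian elimination on a matrix with $O(n)$ rows and columns does~\cite{imh}. An equation not implied by $B$ belongs to $X$ with probability at least $1/2$. Among any $2m+2$ vectors in $\mathbb F_2^{m+1}$, at most $m+1$ lie outside the span of the others. By symmetry, a random member of $X$ is therefore implied by the samples with probability at least $1/2$. So each round multiplies the expected number of equations not implied by $B$ by at most $3/4$, and the expected number of rounds is $O(\log n)$.
\end{proof}

\end{document}
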